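\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dhel}{d_{\mathrm{H}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Independence Testing for Ising Models on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given samples from an Ising model on a graph $G$, with unknown couplings and arbitrary unknown external fields, we want to decide whether the spins are independent or the model is $\eps$-far from every product distribution. Daskalakis, Dikkala and Kamath~\cite{DDK19} introduced this problem and left a polynomial gap between their upper and lower bounds, even at high temperature.

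We determine the sample complexity for every graph, up to a constant factor, for models of bounded interaction strength at any fixed temperature. In Hellinger distance it is
\[
\Theta\Big(\big(\textstyle\sum_v d_v^{1/3}\big)^{3/4}\big/\eps^2\Big),
\]
where $d_v$ is the degree of $v$. For constant $\eps$ the same formula holds in total variation distance. The tester runs in polynomial time. The answer can be polynomially larger than the square root of the number of parameters: on every planar graph with $n$ non-isolated vertices it is $\Theta(n^{3/4}/\eps^2)$.
\end{abstract}

\section{Introduction}

Suppose that we observe $n$ binary variables repeatedly, and that a graph $G=(V,E)$ tells us which pairs of them might interact. How many observations are needed to decide whether they interact at all? The standard model for such data is the \emph{Ising model}
\begin{equation}\label{eq:ising}
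Q(x)\ \propto\ \exp\Big(\sum_{v\in V}h_vx_v+\sum_{uv\in E}J_{uv}x_ux_v\Big),\qquad x\in\{0,1\}^V,
\end{equation}
with unknown fields $h$ and couplings $J$. In \emph{independence testing} we must distinguish, with probability at least $2/3$, the case that $Q$ is a product distribution from the case that it is $\eps$-far from all product distributions. If nothing is known about the interactions, then $G$ is the complete graph.

One can first learn $Q$, which takes $\Theta((n+|E|)/\eps^2)$ samples in total variation distance~\cite{DMR20}. Testing often costs only the square root of the number of parameters, so one might expect the answer $\sqrt{|E|}/\eps^2$. There are two obstacles. The fields may make some spins so rare that their means cannot be estimated. Also, at low temperature distant spins can be strongly correlated, and the usual variance bounds for test statistics fail.

\smallskip
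\emph{We show that the first obstacle has a polynomial cost, that the second costs only a constant factor, and that the sample complexity is determined by the degree sequence of $G$.}

\medskip
\noindent{\bf Related Work.}
Daskalakis, Dikkala and Kamath~\cite{DDK19} measure separation by the symmetrized Kullback--Leibler (KL) divergence; call it $\gamma$. For maximum degree $d$ and couplings at most $J_{\max}$, they give a tester with $\tilde O(n^2d^2J_{\max}^2/\gamma^2)$ samples. Under Dobrushin's high-temperature condition they obtain $\tilde O(n^{10/3}J_{\max}^2/\gamma^2)$. They also prove a lower bound of $\Omega(n/\gamma)$ for an unknown graph. Gheissari, Lubetzky and Peres~\cite{GLP18} treat a known graph at high temperature with no external field. They obtain $O(n\sqrt{|E|}/\gamma^2)$ samples in general and $O(\sqrt{|E|}/\gamma)$ for ferromagnets. Independence testing for Bayesian networks of unknown structure is studied in~\cite{BCY22}.

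The closest precedent for our formula is due to Canonne, Diakonikolas, Kane and Stewart~\cite{CDKS20}. They show that testing equality of two product distributions takes $\Theta(\sqrt n/\eps^2+n^{3/4}/\eps)$ samples in total variation distance. This corresponds to independence testing on a star whose center is a fair bit.

We use several ideas from earlier work. Chan, Diakonikolas, Valiant and Valiant~\cite{CDVV14} normalize a chi-square statistic by empirical counts, and Diakonikolas and Kane~\cite{DK16} take such counts from a separate sample. Testing a mean through the inner product of two batch averages, with no covariance assumption on the alternative, appears in~\cite{CCKLW21}. Our lower bound hides rare coordinates among more frequent decoys, as in~\cite{BFRSW13,CDVV14,CDKS20}.

\medskip
\noindent{\bf Notation.}
Isolated vertices are irrelevant, so we assume that $G$ has none. We write $n=|V|$, $d_v$ for the degree of $v$, and
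\[
D=\sum_{v\in V}d_v^{1/3},\qquad S=D^{3/4}.
\]
A sum over $uv$ runs over the edges, and $J_{uv}=0$ for non-edges. We write $\dtv(P,Q)=\frac12\sum_x|P(x)-Q(x)|$ and $\dhel(P,Q)^2=\frac12\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$. Recall that $\dhel^2\le\dtv\le\sqrt2\,\dhel$ and that $\KL\ge2\max\{\dhel^2,\dtv^2\}$. The relation $A\lesssim A'$ means $A\le CA'$ for an absolute constant $C$, and $y_+=\max\{y,0\}$.

\begin{definition}
For $\beta\ge1$, the model~\eqref{eq:ising} is \emph{$\beta$-bounded} if $|J_{uv}|\le\beta$ for every edge and $\sum_uJ_{uv}^2\Var_Q(x_u)\le\beta^2$ for every vertex $v$.
\end{definition}

If every row of $J$ has Euclidean norm at most $\beta$, then the model is $\beta$-bounded whatever the fields are. Constant $\beta$ therefore covers the Dobrushin regime. It also covers lattice models, the Curie--Weiss model and typical Sherrington--Kirkpatrick models at every fixed temperature.

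\medskip
\noindent{\bf Our Results.}
Throughout, $\eps>0$ is at most a small absolute constant. Our main theorem holds for each graph separately.

\begin{theorem}\label{thm:main}
For every graph $G$, there is a polynomial-time algorithm that takes $O(\beta S/\eps^2)$ samples from a $\beta$-bounded Ising model $Q$ on $G$ and distinguishes, with probability at least $2/3$, whether $Q$ is a product distribution or $\dhel(P,Q)\ge\eps$ for every product distribution $P$. For every $G$, this task requires $\Omega(S/\eps^2)$ samples, already for $\beta=1$.
\end{theorem}

For a $d$-regular graph, $S=n^{3/4}d^{1/4}$. For a graph of bounded average degree, $S=\Theta(n^{3/4})$. For the complete graph, $S=\Theta(n)$. The same algorithm works in total variation distance.

\begin{theorem}\label{thm:tv}
If $\dhel$ is replaced by $\dtv$ in Theorem~\ref{thm:main}, then $O(\beta S/\eps^2)$ samples suffice and $\Omega(\sqrt{|E|}/\eps^2+S/\eps)$ are necessary.
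\end{theorem}

For constant $\beta$, the bounds of Theorem~\ref{thm:tv} match on every graph when $\eps$ is constant. They match for all $\eps$ when $|E|=\Omega(n^2)$, so an unknown graph costs $\Theta(n/\eps^2)$. We do not determine the dependence on $\eps$ in total variation for sparse graphs, nor the optimal dependence on $\beta$ when $\beta$ grows.

In the high-temperature setting of~\cite{DDK19,GLP18}, our tester needs $O(S/\gamma)$ samples for separation $\gamma\le1$ in symmetrized KL divergence, with arbitrary fields. For an unknown graph this is $O(n/\gamma)$, which meets the lower bound of~\cite{DDK19}.

\medskip
\noindent{\bf The reweighting approach.}
The tester estimates a weighted sum of squared covariances, with extra weight on edges at vertices of low degree. Under the alternative this sum may be dominated by configurations that are too rare to observe. We therefore damp every sample whose feature vector is long. A variational argument shows that the damped distribution still has large covariances. Since the damped features are bounded, the statistic is anticoncentrated, and we never need to bound its variance under the alternative.

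\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:upper} describes and analyzes the tester. Section~\ref{sec:lower} proves the lower bounds. The appendix treats the symmetrized KL divergence.

\medskip
\noindent{\bf Remark.}
Every graph satisfies
\begin{equation}\label{eq:ES}
n\le S^{4/3},\qquad |E|\le S^2 .
\end{equation}
The first inequality is immediate. For the second, sort the degrees so that $d_1\ge d_2\ge\cdots$, and let $\ell_i=\min\{i,d_i\}$. Then $\ell_i^{4/3}\le i\,d_i^{1/3}\le D$. Charging each edge to its later endpoint gives $|E|\le\sum_i\ell_i\le D^{1/2}\sum_i\ell_i^{1/3}\le D^{3/2}$.

\section{Independence testing on a given graph}\label{sec:upper}

For a batch size $m\ge S$, define
\[
\theta=\frac Sm,\qquad B=mS,\qquad b_v=\min\{1,\ d_v^{1/3}D^{-1/4}\},\qquad \kappa_{uv}=\frac1{\min\{b_u,b_v\}} .
\]
By~\eqref{eq:ES},
\begin{equation}\label{eq:budget}
\sum_vb_v\le S,\qquad \sum_{uv}\kappa_{uv}\le\sum_{uv}\kappa_{uv}^2\le\sum_v\frac{d_v}{b_v^2}\le2|E|+D^{3/2}\le3S^2 .
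\end{equation}
Let $p_v=\E_Qx_v$. Exchanging the values $0$ and $1$ of a spin preserves $\beta$-boundedness. We spend $O(\log n)$ samples to make $1$ the empirical minority value of each spin. With probability $0.99$ this ensures $p_v\le2/3$ for all $v$, which we assume from now on. The tester is as follows.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
Input: the graph $G$, constants $R,C_1$, a batch size $m$, and sample access to $Q$.
\begin{enumerate}
\item Draw $m$ samples, and let $N_v$ count those with $x_v=1$. Set
\[
r_v=\frac{1+N_v}m,\qquad w_{uv}=\frac{\kappa_{uv}}{r_ur_v},\qquad W(x)=\sum_{uv}w_{uv}(x_u+r_u)(x_v+r_v),
\]
and $a(x)=e^{-W(x)/B}$.
\item Draw further samples, keeping each sample $x$ with probability $a(x)$, until $m$ are kept. Reject as soon as more than $C_1S$ have been discarded. Let $\tilde p$ be the mean of the kept samples.
\item Reject if $\sum_vb_v(r_v-8\tilde p_v)_+>C_1\theta$.
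\item Define $\psi(x)\in\mathbb R^E$ by $\psi_{uv}(x)=a(x)\sqrt{w_{uv}}\,(x_u-\tilde p_u)(x_v-\tilde p_v)$. Repeat $R$ times: let $X,X'$ be the averages of $\psi$ over two fresh batches of $m$ samples, and reject if $Z=\langle X,X'\rangle$ satisfies $|Z|>C_1\theta$.
\item Accept.
\end{enumerate}}}
\medskip

The tester uses $O(m)$ samples and $O(m|E|)$ arithmetic operations. The next proposition gives the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:tv}.

\begin{proposition}\label{prop:upper}
There are absolute constants $R,C_1,C_2$ such that the following holds for $m\ge C_2\beta S/\eps^2$. If $Q$ is a product distribution, the tester accepts with probability at least $2/3$. If $Q$ is $\beta$-bounded and $\KL(P\|Q)\ge\eps^2$ for every product distribution $P$, it rejects with probability at least $2/3$.
\end{proposition}

We need three lemmas. The first says that a model close to a product distribution $P$ has small couplings in the norm
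\[
\|J\|_P^2=\sum_{uv}J_{uv}^2\Var_P(x_u)\Var_P(x_v).
\]
Its proof removes the fields by conditioning on the sum of two independent copies. This is the classical method of duplicate variables; see, e.g.,~\cite{Leb74}.

\begin{lemma}\label{lem:couplings}
Let $Q$ be an Ising model with all $|J_{uv}|\le\beta$, let $P$ be a product distribution of full support, and let $\Lambda=\KL(P\|Q)$. Then $\|J\|_P^2\lesssim\beta\Lambda+\Lambda^2$.
\end{lemma}

\begin{proof}
Let $f=\ln(Q/P)-\E_P\ln(Q/P)$. This is a mean-zero quadratic polynomial with quadratic coefficients $J$, and $\Lambda=\ln\E_Pe^f$. By convexity, $\ln\E_Pe^{tf}\le t\Lambda$ for $0\le t\le1$. Take $t=\min\{1/\beta,\,1/(4\|J\|_P)\}$. It then suffices to prove that every mean-zero quadratic polynomial $f$ with $|J_{uv}|\le1$ and $\|J\|_P\le1/4$ satisfies $\ln\E_Pe^f\gtrsim\|J\|_P^2$.

Let $x,x'$ be independent draws from $P$, and put $\xi=x-x'$ and $U=\{v:\xi_v\ne0\}$. Each $v$ lies in $U$ independently with probability $2s_v$, where $s_v=\Var_P(x_v)$. Given $x+x'$, the $\xi_v$ with $v\in U$ are independent uniform signs. We have
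\[
f(x)+f(x')=g(x+x')+F,\qquad F=\tfrac12\sum_{uv\subseteq U}J_{uv}\xi_u\xi_v,
\]
for a function $g$ of mean zero. Let $\Phi=\ln\E[e^F\mid U]$. Jensen's inequality gives $2\ln\E_Pe^f\ge\E\Phi$.

Fix $U$ and a vertex $v\in U$. Let $F_v$ be $F$ without the terms that contain $v$, and let $Y$ and $Y_v$ be the conditional $L^2$ norms of $F$ and $F_v$. We claim that
\begin{equation}\label{eq:phi}
\Phi\gtrsim Y^2/(1+Y_v).
\end{equation}
First, averaging over $\xi_v$ shows that $\Phi\ge\ln\E[e^{F_v}\mid U]$. Bonami's inequality for polynomials of degree two~\cite{OD14} gives $\|F_v\|_4\le3Y_v$. Since $e^y\ge1+y+y^2/2+y^3/6$, we get $\E[e^{F_v}\mid U]\ge1+Y_v^2/4$ when $Y_v\le1/18$. Rescaling by convexity as above gives $\Phi\gtrsim Y_v^2/(1+Y_v)$ for all values of $Y_v$.

Second, let $\Gamma=Y^2-Y_v^2$. As $F$ is even, we may fix $\xi_v=1$. Apply the Gibbs variational principle with the product measure in which each other sign $\xi_u$ has mean $tJ_{uv}/2$, where $0\le t\le1$. This measure has divergence at most $t^2\Gamma$ from uniform. By Cauchy--Schwarz, it gives $F$ mean at least $t\Gamma-t^2\Gamma Y_v$. Choosing $t=1/(2+2Y_v)$ yields $\Phi\ge\Gamma/(4+4Y_v)$. The two bounds together prove~\eqref{eq:phi}.

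Call $u$ \emph{large} if $\sum_vJ_{uv}^2s_v>1$. The sum of $s_u$ over the large vertices is at most $2\|J\|_P^2$. So edges with two large endpoints contribute at most $2\|J\|_P^4\le\|J\|_P^2/8$ to $\|J\|_P^2$. Write every other edge as $uv$ with $u$ not large. Then $\E[Y_v^2\mid u,v\in U]\le\|J\|_P^2+\frac12\le1$, and hence $\E[(1+Y_v)^{-1}\mid u,v\in U]\ge\frac12$. Expanding $Y^2$ over the edges, we conclude that
\[
\E\Phi\gtrsim\E\,\frac{Y^2}{1+\min_{v\in U}Y_v}\ge\frac12\cdot\frac78\,\|J\|_P^2 .\qedhere
\]
\end{proof}

The second lemma shows that a mild reweighting cannot remove the covariances.

\begin{lemma}\label{lem:reweight}
Let $a:\{0,1\}^V\to(0,1]$, $\bar a=\E_Qa$ and $Q'=aQ/\bar a$. Let $P'$ be the product of the marginals of $Q'$. Then
\[
\sum_{uv}J_{uv}\Cov_{Q'}(x_u,x_v)\ge\KL(P'\|Q)+\ln\bar a .
\]
\end{lemma}

\begin{proof}
The left side equals $\E_{Q'}\ln Q-\E_{P'}\ln Q$, because the fields cancel. Let $H$ denote entropy. Since $Q\ge\bar aQ'$, we have $\E_{Q'}\ln Q\ge\ln\bar a-H(Q')\ge\ln\bar a-H(P')$. Finally, $-H(P')-\E_{P'}\ln Q=\KL(P'\|Q)$.
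\end{proof}

The third lemma concerns the statistic in Step 4.

\begin{lemma}\label{lem:Z}
Let $\psi$ be a bounded random vector with $\mu=\E\psi$ and $\Sigma=\E\psi\psi^{\top}$. Let $X,X'$ be independent averages of $m$ independent copies of $\psi$, and let $Z=\langle X,X'\rangle$.
\begin{enumerate}
\item[(a)] $\E Z^2\le2\|\mu\|^4+2\tr(\Sigma^2)/m^2$.
\item[(b)] If $\|\psi\|\le m\|\mu\|$ always, then $\Pr[\,|Z|\ge\|\mu\|^2/2\,]\ge c_0$ for an absolute constant $c_0>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\E XX^\top=\Sigma/m+(1-1/m)\mu\mu^\top$ and $\zeta=(\E Z^2)^{1/2}$. Then $\zeta^2=\tr(T^2)$, which gives (a).

For (b), note that $\zeta\ge\E Z=\|\mu\|^2$, that $\Sigma\preceq mT$, and that $\|T\|_{\mathrm{op}}\le\zeta$. Independent random vectors $\xi_i$ satisfy Rosenthal's inequality
\[
\E\Big\|\sum_i\xi_i\Big\|^4\lesssim\Big(\E\Big\|\sum_i\xi_i\Big\|^2\Big)^2+\sum_i\E\|\xi_i\|^4,
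\]
as one sees by centering and expanding. Apply it to $\langle X,X'\rangle$ with $X'$ fixed. Then apply it to $T^{1/2}X'$, and to $\langle\psi,X'\rangle$ with $\psi$ fixed. With $\psi'$ an independent copy of $\psi$, this gives
\begin{align*}
\E Z^4&\lesssim\E\|T^{1/2}X'\|^4+m^{-3}\,\E\langle\psi,X'\rangle^4\\
&\lesssim\zeta^4+m^{-3}\,\E(\psi^\top T\psi)^2+m^{-6}\,\E\langle\psi,\psi'\rangle^4 .
\end{align*}
We have $\|\psi\|^2\le m^2\zeta$. So $\psi^\top T\psi$ is at most $m^2\zeta^2$, and its mean is $\tr(T\Sigma)\le m\zeta^2$. Likewise $\langle\psi,\psi'\rangle^2$ is at most $m^4\zeta^2$, and its mean is $\tr(\Sigma^2)\le m^2\zeta^2$. Therefore $\E Z^4\lesssim\zeta^4$, and the Paley--Zygmund inequality for $Z^2$ gives (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We call an event \emph{likely} if it has probability at least $0.99$. Each of the two cases below uses fewer than twenty likely events. We fix $R$ with $(1-c_0)^R\le0.01$, then choose $C_1$, and choose $C_2$ last. No hidden constant depends on $C_2$, and those in the product case do not depend on $C_1$. Since $\theta\le\eps^2/(C_2\beta)$, we may take $\theta$ as small as we wish. For the analysis, we run Step 2 to completion even if it rejects.

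\medskip\noindent\emph{Preliminaries.}
Let $\hat p$ be the average of $m$ independent Bernoulli$(p)$ variables, and let $\bar p=p+1/m$. We use the standard binomial moment bounds
\begin{equation}\label{eq:bin1}
\E\Big(\frac{\bar p}{\hat p+1/m}\Big)^6\lesssim1,\qquad \E(\hat p+1/m)^2\lesssim\bar p^{\,2},\qquad \E(\hat p-p)^4\lesssim(\bar p/m)^2 .
\end{equation}
Both $(y-2p)_+$ and $(p-2y)_+$ are at most $(y-p)^2/p$, so also
\begin{equation}\label{eq:bin2}
\E(\hat p-2p)_+\le1/m,\qquad \E(p-2\hat p)_+\le1/m .
\end{equation}
Let $\bar p_v=p_v+1/m$. On edges define $K_{uv}=w_{uv}(\bar p_u+r_u)(\bar p_v+r_v)\ge1$, and let $\Delta_u$ be the sum of $K_{uv}$ over the edges at $u$. By~\eqref{eq:bin1} and H\"older's inequality, a product of at most three entries of $K$ has expectation at most a constant times the corresponding product of entries of $\kappa$. For edges $uv,uu',vv'$ we also have $\kappa_{uv}\le1/b_u+1/b_v\le\kappa_{uu'}+\kappa_{vv'}$. So by~\eqref{eq:budget} and Markov's inequality it is likely that
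\begin{equation}\label{eq:K}
\sum_{uv}K_{uv}\le\sum_{uv}K_{uv}^2\lesssim S^2,\qquad \sum_{uv}K_{uv}\Delta_u\Delta_v\lesssim S^4 .
\end{equation}

Let $\bar a,Q',P'$ be as in Lemma~\ref{lem:reweight}. The kept samples are independent draws from $Q'$. Write $p'_v=\E_{Q'}x_v$, $c_{uv}=\Cov_{Q'}(x_u,x_v)$ and $\delta_v=p'_v-\tilde p_v$. Given the first two steps, the mean $\mu$ of $\psi$ has entries
\begin{equation}\label{eq:mu}
\mu_{uv}=\bar a\sqrt{w_{uv}}\,(c_{uv}+\delta_u\delta_v).
\end{equation}
If $\bar a\ge0.9$, then $p'_v\le p_v/0.9\le3/4$. In that case, by~\eqref{eq:ES}, \eqref{eq:bin1}, \eqref{eq:K} and Cauchy--Schwarz, it is likely that
\begin{equation}\label{eq:delta}
\sum_{uv}w_{uv}\delta_u^2\delta_v^2\lesssim\theta^2,\qquad \sum_v\delta_v^4/\bar p_v^{\,2}\lesssim n/m^2\le\theta^2 .
\end{equation}

\medskip\noindent\emph{The product case.}
We have $1-\bar a\le\E W/B\le\sum_{uv}K_{uv}/B\lesssim\theta$. The expected number of discarded samples is $m(1-\bar a)/\bar a\lesssim S$, so Step 2 likely does not reject.

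Next we bound the bias that damping introduces. Let $\partial_u$ denote the difference between the values of a function at $x_u=1$ and at $x_u=0$. Put $s_u=p_u(1-p_u)$ and $t_u=p'_u-p_u$. Because $Q$ is a product distribution,
\[
t_u=s_u\,\E[\partial_ua]/\bar a,\qquad c_{uv}=s_us_v\,\E[\partial_u\partial_va]/\bar a-t_ut_v .
\]
With the other coordinates fixed, $a$ has the form $a_0\exp(-\alpha x_u-\alpha'x_v-w_{uv}x_ux_v/B)$. Here $a_0\le1$, $0\le\alpha\le\partial_uW/B$ and $0\le\alpha'\le\partial_vW/B$. Thus
\[
\partial_u\partial_va=a_0\big[(1-e^{-\alpha})(1-e^{-\alpha'})-e^{-\alpha-\alpha'}(1-e^{-w_{uv}/B})\big].
\]
Using $1-e^{-y}\le\sqrt y$, we get
\[
|\partial_ua|\le\sqrt{\partial_uW/B},\qquad |\partial_u\partial_va|\le\sqrt{\partial_uW\,\partial_vW}\,/B+\sqrt{w_{uv}/B}.
\]
Also $p_u\E[\partial_uW]\le\Delta_u$. Cauchy--Schwarz now gives
\[
\frac{t_u^2}{p_u}\lesssim\frac{\Delta_u}B,\qquad w_{uv}c_{uv}^2\lesssim\frac{K_{uv}^2}B+\frac{K_{uv}\Delta_u\Delta_v}{B^2}.
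\]
Summing and using~\eqref{eq:K}, \eqref{eq:mu} and~\eqref{eq:delta}, we obtain
\begin{equation}\label{eq:bias}
\sum_ut_u^2/p_u\lesssim\theta,\qquad \|\mu\|^2\lesssim\theta .
\end{equation}

For Step 3, observe that
\[
(r_v-8\tilde p_v)_+\le(r_v-2p_v)_++2(p_v-2p'_v)_++4(p'_v-2\tilde p_v)_+ .
\]
The middle term is at most $2t_v^2/p_v$, and the other two have mean $O(1/m)$ by~\eqref{eq:bin2}. Since $b_v\le1$ and $\sum_vb_v/m\le\theta$, Step 3 likely does not reject.

For Step 4, let $\eta_v=(p_v-\tilde p_v)^2/\bar p_v$. By~\eqref{eq:delta} and~\eqref{eq:bias} we have $\|\eta\|_2\lesssim\theta$, so $\|\eta\|_2\le1$. Let $\phi=\psi/a$. As $a\le1$,
\[
\tr(\Sigma^2)=\E\langle\psi(x),\psi(x')\rangle^2\le\E\langle\phi(x),\phi(x')\rangle^2=\sum_{e,e'\in E}(\E\phi_e\phi_{e'})^2 .
\]
Each expectation factorizes over the vertices, and $\E(x_v-\tilde p_v)^2\le2\bar p_v$. View $K$ as a symmetric matrix that vanishes off the edges. The pairs with $e=e'$ contribute at most $16\sum_{uv}K_{uv}^2$. The pairs sharing one vertex contribute at most $4\|K\eta\|_2^2$. The disjoint pairs contribute at most $(\eta^\top K\eta)^2$. Hence $\tr(\Sigma^2)\lesssim S^2$. Lemma~\ref{lem:Z}(a) and~\eqref{eq:bias} give $\E Z^2\lesssim\theta^2$. So for large $C_1$ it is likely that none of the $R$ rounds rejects.

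\medskip\noindent\emph{The far case.}
If $1-\bar a$ exceeds a large enough multiple of $\theta$, then the first $m$ draws of Step 2 likely include more than $C_1S$ discarded samples. We may therefore assume that $1-\bar a\lesssim\theta$, and also that Step 3 does not reject. Put $g_v=(p_v-32p'_v)_+$. Then
\[
g_v\le(p_v-2r_v)_++2(r_v-8\tilde p_v)_++16(\tilde p_v-2p'_v)_+ ,
\]
so by~\eqref{eq:bin2} we have $\sum_vb_vg_v\lesssim\theta$, apart from an event of probability $0.01$.

By~\eqref{eq:bin1} and Cauchy--Schwarz, $\E[r_ur_v]\lesssim\bar p_u\bar p_v$. So it is likely that
\[
\sum_{uv}J_{uv}^2/w_{uv}\lesssim\sum_{uv}J_{uv}^2\,\bar p_u\bar p_v\min\{b_u,b_v\}.
\]
From $p_v\le32p'_v+g_v$ and $p'_v\le2p_v$ we get
\[
\bar p_u\bar p_v\lesssim p'_up'_v+(g_u+1/m)p_v+(g_v+1/m)p_u+1/m^2 .
\]
We have $p'_v\le4\Var_{P'}(x_v)$ and $|E|/m^2\le\theta^2$. Since $Q$ is $\beta$-bounded, $\sum_uJ_{uv}^2p_u\le3\beta^2$ for every $v$. Let $\Lambda=\KL(P'\|Q)$, so that $\Lambda\ge\eps^2\ge C_2\beta\theta$. By Lemma~\ref{lem:couplings},
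\[
\sum_{uv}J_{uv}^2/w_{uv}\lesssim\|J\|_{P'}^2+\beta^2\theta\lesssim\beta\Lambda+\Lambda^2 .
\]
Lemma~\ref{lem:reweight} gives $\sum_{uv}J_{uv}c_{uv}\ge\Lambda-O(\theta)\ge\Lambda/2$. By Cauchy--Schwarz,
\[
\sum_{uv}w_{uv}c_{uv}^2\gtrsim\frac{\Lambda}{\beta+\Lambda}\ge\frac{\eps^2}{2\beta}\ge\frac{C_2\theta}2 .
\]
With~\eqref{eq:mu} and~\eqref{eq:delta}, this shows that $\|\mu\|^2\gtrsim C_2\theta$.

It remains to bound $\|\psi\|$. By Chernoff bounds it is likely that, for all $v$,
\[
\tilde p_v\lesssim p_v+(\log n)/m\lesssim r_v+(\log n)/m .
\]
Since $1/m\le r_v\le2$ and $m\ge n^{3/4}$, this gives $\tilde p_v^2\lesssim r_v$. Hence $(x_v-\tilde p_v)^2\lesssim x_v+r_v$, and for every $x$,
\[
\|\psi(x)\|^2\lesssim W(x)e^{-2W(x)/B}\le B=m^2\theta .
\]
For large $C_2$ we thus have both $\|\psi\|\le m\|\mu\|$ and $\|\mu\|^2/2>C_1\theta$. By Lemma~\ref{lem:Z}(b), each round of Step 4 rejects with probability at least $c_0$, so it is likely that some round does.
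\end{proof}

\section{Lower bounds}\label{sec:lower}

Both lower bounds use models whose nonzero couplings form a random forest of stars in $G$. Fix a set $L\subset V$. For each $v\in L$, fix a set of $k_v\ge1$ neighbors outside $L$, a probability $p_v\le1/2$ and an amplitude $\alpha_v\in[0,1/4]$.

\begin{definition}\label{def:star}
Each $v\in L$ independently picks a uniform sign $\sigma_v$ and a uniform vertex $\pi(v)$ among its $k_v$ neighbors. In the resulting model $Q$, the spins outside $L$ are independent fair bits, and we write $z_u=2x_u-1$. Given these bits, the spins in $L$ are independent, with
\[
\Pr[x_v=1]=p_v\big(1+\alpha_v\sigma_vz_{\pi(v)}\big).
\]
The \emph{null model} is the product distribution obtained by setting every $\alpha_v$ to $0$.
\end{definition}

The logarithm of $Q$ is a sum of functions of the pairs $(x_v,x_{\pi(v)})$, so $Q$ is an Ising model on $G$.

\begin{lemma}\label{lem:far}
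Let $P$ be any product distribution. Then $\dhel(P,Q)^2\gtrsim\min\{1,\sum_vp_v\alpha_v^2\}$. If all $p_v=1/2$ and $\|\alpha\|_2\le1/4$, then also $\dtv(P,Q)\ge\|\alpha\|_2/8$.
\end{lemma}

\begin{proof}
Let $d$ be either metric. Let $Q^*$ be the image of $Q$ under complementing all spins outside $L$. Let $\bar P$ be $P$ with the spins outside $L$ replaced by fair bits. By data processing, $d(P,\bar P)\le d(P,Q)$. As $\bar P$ is invariant under the complementation, $d(Q,Q^*)\le2d(\bar P,Q)\le4d(P,Q)$.

Given the fair bits, $Q$ and $Q^*$ are product distributions, and the two means of coordinate $v$ are $p_v(1\pm\alpha_v)$. The Hellinger affinity in that coordinate is at most $1-p_v\alpha_v^2/2$, which proves the first claim. If all $p_v=1/2$, then $\dtv(Q,Q^*)$ is the $L^1$ norm of the odd part of $\prod_v(1+\alpha_v\xi_v)$ for uniform signs $\xi_v$. The linear terms have $L^1$ norm at least $\|\alpha\|_2/\sqrt3$ by Khintchine's inequality. The other odd terms have $L^2$ norm at most $\|\alpha\|_2^3$. So $\dtv(Q,Q^*)\ge\|\alpha\|_2/2$.
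\end{proof}

Now draw $m$ samples, and let $z^t_u$ be the value of $z_u$ in sample $t$. These signs have the same law under both hypotheses. Given them, the \emph{columns} $(x_v^1,\dots,x_v^m)$ for $v\in L$ are independent, even after averaging over the choices made by each $v$. So the KL divergence between the two laws of the sample is at most $\sum_v\E_z\chi_v^2$, where $\chi_v^2$ is the conditional chi-square divergence for column $v$. If this sum is below a small constant, Pinsker's inequality shows that no tester can distinguish the hypotheses.

For fixed $p_v$ and $\alpha_v$, the likelihood ratio of a column $y\in\{0,1\}^m$ is
\[
\ell(y)=\E_{\pi,\sigma}\prod_{t=1}^m(1+c_t\sigma z^t_\pi),\qquad c_t=\begin{cases}\alpha_v&\text{if }y_t=1,\\-\alpha_vp_v/(1-p_v)&\text{if }y_t=0.\end{cases}
\]
Averaging over $\sigma$ removes the monomials of odd degree in $z$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
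\E_z(\ell(y)-1)^2=\frac1{k_v}\sum_{\substack{I\subseteq[m]\\|I|\ge2\text{ even}}}\ \prod_{t\in I}c_t^2\le\frac1{k_v}\Big(\sum_{t<t'}c_t^2c_{t'}^2\Big)\exp\Big(\sum_tc_t^2\Big).
\end{equation}
In the next two proofs, $c>0$ is a small constant, and the parameter $\gamma>0$ is small compared with $c$.

\begin{proposition}\label{prop:edges}
For every $G$, independence testing of $1$-bounded models requires $\Omega(\sqrt{|E|}/\eps^2)$ samples, in both total variation and Hellinger distance.
\end{proposition}

\begin{proof}
Direct each edge toward an endpoint of larger or equal degree. A vertex of out-degree $k$ has $k$ neighbors of degree at least $k$, so $k\le\sqrt{2|E|}$. By averaging over random subsets, some set of vertices has $M\ge|E|/4$ directed edges leaving it. Let $L$ consist of the tails of these edges, and let $k_v$ count those that start at $v$.

Set $p_v=1/2$ and $\alpha_v^2=\gamma k_v/M$. The couplings are $\pm4\operatorname{artanh}\alpha_v$, and their squares sum to $O(\gamma)$, so the model is $1$-bounded. For $m\le c\sqrt{|E|}/\gamma$ we have $m\alpha_v^2\le1$. Then~\eqref{eq:parseval} gives
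\[
\sum_v\E_z\chi_v^2\lesssim\sum_v\frac{m^2\alpha_v^4}{k_v}=\frac{m^2\gamma^2}M\le4c^2 .
\]
By Lemma~\ref{lem:far}, $Q$ is at distance $\Omega(\sqrt\gamma)$ from every product distribution in both metrics. Take $\gamma=\Theta(\eps^2)$.
\end{proof}

The second construction uses the unknown fields. It completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:tv}.

\begin{proposition}\label{prop:degrees}
For every $G$, independence testing of $1$-bounded models requires $\Omega(S/\eps^2)$ samples in Hellinger distance and $\Omega(S/\eps)$ samples in total variation distance.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:edges} we may assume that $S$ exceeds a large constant. By~\eqref{eq:ES}, the vertices of degree above $8S$ contribute at most $2|E|/(8S)^{2/3}\le D/2$ to $D$. In a maximum cut of $G$, every vertex has at least half of its neighbors on the other side. Let $L$ be the set of vertices of degree at most $8S$ on one side, and let $k_v$ count the neighbors of $v$ across the cut. For one of the two sides, $D'=\sum_{v\in L}k_v^{1/3}\ge D/6$. Put
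\[
q_v=\gamma k_v^{1/3}/D'\le12\gamma/S,\qquad m=\lfloor cS/\gamma\rfloor\ge2,\qquad \tau_v=mq_v\le1 .
\]
Under both hypotheses, each $v\in L$ is independently \emph{active} or a \emph{decoy}, with equal probability. An active vertex has $p_v=q_v$, and under the alternative it has $\alpha_v=1/4$. A decoy has $p_v=1/m$ and $\alpha_v=0$.

Each nonzero coupling has absolute value $\ln(5/3)+O(\gamma)\le1$. A vertex of $L$ has at most one such coupling. At a vertex $u\notin L$ we have $\sum_vJ_{uv}^2\Var_Q(x_v)\le\sum_vq_v=\gamma$. So the model is $1$-bounded. By Chebyshev's inequality, with probability $0.99$ the $q_v$ of the active vertices sum to at least $\gamma/4$. In that event Lemma~\ref{lem:far} gives $\dtv(P,Q)\ge\dhel(P,Q)^2\gtrsim\gamma$ for every product distribution $P$.

Let $\nu$ and $\nu_0$ be the null laws of column $v$ when $v$ is active and when it is a decoy. The two hypotheses give the column the laws $(\nu+\nu_0)/2$ and $(\ell\nu+\nu_0)/2$. Hence
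\[
\chi_v^2\le\sum_y\nu(y)\,\frac{\nu(y)}{\nu_0(y)}\,(\ell(y)-1)^2 .
\]
Suppose that $y$ has $j$ ones. Then $\nu(y)/\nu_0(y)\le4\tau_v^j$, and all such $y$ together have $\nu$-probability at most $\tau_v^j/j!$. The zeros of $y$ contribute at most $mq_v^2\le\tau_v^2$ to $\sum_tc_t^2$. So~\eqref{eq:parseval} gives
\[
\E_z\chi_v^2\le\frac4{k_v}\sum_{j\ge0}\frac{\tau_v^{2j}}{j!}\Big(\binom j2+j\tau_v^2+\tau_v^4\Big)e^{j+1}\lesssim\frac{\tau_v^4}{k_v}.
\]
Finally, $\sum_v\tau_v^4/k_v=m^4\gamma^4/D'^3\le216c^4$, so $m$ samples do not suffice. Take $\gamma=\Theta(\eps^2)$ for Hellinger distance and $\gamma=\Theta(\eps)$ for total variation distance.
\end{proof}

\appendix
\section*{Appendix}

\section{An $O(S/\gamma)$ tester in symmetrized KL divergence}

Say that a model has \emph{width} at most $\omega$ if $\sum_u|J_{uv}|\le\omega$ for every $v$. The fields are again unrestricted. Such a model is $\max\{1,\omega\}$-bounded, and the high-temperature conditions of~\cite{DDK19,GLP18} imply constant width. By the next lemma and Proposition~\ref{prop:upper}, $O_\omega(S/\gamma)$ samples suffice for separation $\gamma\le1$ in symmetrized KL divergence.

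\begin{lemma}
Let $Q$ have width at most $\omega$, and let $0<\gamma\le1$. Suppose that $\KL(P\|Q)+\KL(Q\|P)\ge\gamma$ for every product distribution $P$. Then $\KL(P\|Q)\ge c_\omega\gamma$ for every product distribution $P$, where $c_\omega>0$ depends only on $\omega$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\omega$. Let $P$ minimize $\Lambda=\KL(P\|Q)$ over product distributions. Let $\varsigma(y)=1/(1+e^{-y})$ and $s_v=\varsigma'(h_v)$. The minimizer has full support and satisfies $\E_Px_v=\varsigma(h_v+\sum_uJ_{uv}\E_Px_u)$. So $\E_Px_v$ and $\E_Qx_v$ both lie in $\varsigma([h_v-\omega,h_v+\omega])$, and both variances are within a factor $e^\omega$ of $s_v$. Let $A_{uv}=e^\omega|J_{uv}|\sqrt{s_us_v}$, and let $A_v$ be column $v$ of this matrix. Lemma~\ref{lem:couplings} gives $\|A\|_F^2\lesssim\Lambda+\Lambda^2$. We may assume that $\Lambda\le1$ is small enough that $\|A\|_F\le1/2$.

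We now use Dobrushin's coupling argument~\cite{Dob70}. Fix $v$. Run the Glauber dynamics for $Q(\cdot\mid x_v=1)$ and for $Q(\cdot\mid x_v=0)$ together, updating the same site in both with an optimal coupling. In a stationary law of the pair, let $\pi_u$ be the probability of a disagreement at $u$. Then $\pi_v=1$, and for $u\ne v$,
\[
\pi_u\le e^\omega s_u\sum_{u'}|J_{uu'}|\,\pi_{u'} .
\]
Put $y_u=\pi_u\sqrt{s_v/s_u}$ for $u\ne v$, and $y_v=0$. Then $0\le y\le Ay+A_v$ entrywise, so $\|y\|_2\le2\|A_v\|_2$. Since $|\Cov_Q(x_u,x_v)|\le e^\omega s_v\pi_u$, we get
\[
\sum_u|J_{uv}\Cov_Q(x_u,x_v)|\le\langle A_v,y\rangle\le2\|A_v\|_2^2 .
\]
The symmetrized KL divergence between $Q$ and the product of its marginals equals $\sum_{uv}J_{uv}\Cov_Q(x_u,x_v)$. Summing over $v$ therefore gives $\gamma\le\|A\|_F^2\lesssim\Lambda$.
\end{proof}

\end{document}
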